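\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\lct}{lct}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
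\newcommand{\Hn}{H_{\mathrm{n}}}
\newcommand{\Ht}{H_{\mathrm{t}}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}

\begin{document}

\title[Birational models of the moduli of cubic pairs]{On the birational models of the moduli space of pairs consisting of a cubic threefold and a hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The GIT moduli space $\calM(t)$ of pairs $(X,H)$, with $X$ a cubic threefold and $H$ a hyperplane in $\bP^4$, depends on a slope $0\le t\le\frac34$. Laza, Pearlstein and Zhang identified $\calM(\frac13)$ with a Baily-Borel compactification of type IV. We describe $\calM(t)$ in terms of periods for every $t$. All these spaces are defined by rings of meromorphic automorphic forms. They are reached from the Baily-Borel compactification by small modifications at the boundary and by flips of eighteen explicit Shimura subvarieties, followed by two fibrations at the ends. We also prove that for $t>0$ they are the K-moduli spaces of the log Fano pairs $(X,c(X\cap H))$. The Baily-Borel compactification occurs at $c=\frac27$.
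\end{abstract}

\maketitle

\section*{Introduction}

A \emph{cubic pair} $(X,H)$ consists of a cubic threefold and a hyperplane in $\bP^4$. Such pairs are parameterized by $\bfP=\bP^{34}\times\bP^4$. For a rational number $t\in[0,\frac34]$, let $\calM(t)$ be the GIT quotient of $\bfP$ by $G=\SL(5,\bC)$ with respect to $\calO(1,t)$. Laza, Pearlstein and Zhang \cite{LPZ} associated a cubic fourfold to $(X,H)$, and obtained a period map with values in
$$\calF=\calD/O^+(T),\qquad T=U^{\oplus2}\oplus D_4^{\oplus3}.$$
Here $\calD$ is the $14$-dimensional type IV domain of $T$. Their main theorem states that $\calM(\frac13)$ is the Baily-Borel compactification $\calF^*$. Yu and Zheng \cite{YZ} extended this theorem to cubic fourfolds with other symmetries, each time for a single linearization. The purpose of this paper is to treat all slopes $t$. In the language of \cite{LO19}, which builds on \cite{Loo03}, we carry out the whole Hassett-Keel-Looijenga program for $\calF$.

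A \emph{short root} of $T$ is a vector of square $2$. A \emph{long root} is a vector of square $4$ lying in $2T^*$. The hyperplanes orthogonal to the short (resp. long) roots define the nodal (resp. tangential) Heegner divisor $\Hn$ (resp. $\Ht$) in $\calF$. The roots orthogonal to a point $\omega\in\calD$ form a finite root system $R(\omega)$. We write $A_k,D_k,E_k$ for irreducible systems of short roots, $A_k(2),D_k(2),E_k(2)$ for those of long roots, and $B_k,C_k,F_4$ for the others ($B_k$ has one short simple root). A system of type $A_7$ or $C_8$ has a chain $\delta_1,\dots,\delta_7$ of short simple roots. We say that it has type $A_7'$ or $C_8'$ if
$$\delta_1+\delta_3+\delta_5+\delta_7\in 2T^*.$$
Consider the following two sets $\calR_-$ and $\calR_+$ of types $R$, each type having a slope $t_R$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
\calR_- & A_7',\,D_5 & C_8',\,D_6 & D_7,\,E_6 & D_8 & E_7 & E_8\\ \hline
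t_R & \frac1{13} & \frac18 & \frac3{19} & \frac2{11} & \frac3{14} & \frac6{23}
\end{array}
$$
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
\calR_+ & E_6(2) & B_6 & D_5(2) & B_5 & A_5(2),\,D_4(2) & A_4(2),\,B_4 & A_3(2)\\ \hline
t_R & \frac37 & \frac6{13} & \frac{11}{23} & \frac12 & \frac9{17} & \frac47 & \frac7{11}
\end{array}
$$
For such an $R$, let $Z_R^\circ\subset\calF$ be the locus where $R(\omega)$ has an irreducible component of type $R$, and let $Z_R$ be its closure.

\begin{theorem}[= Proposition \ref{rings} and Theorems \ref{interval}, \ref{flips}, \ref{central}]\label{main1}
\leavevmode
\begin{enumerate}
\item For every rational $t\in[0,\frac34]$ the period map induces an isomorphism
$$\calM(t)\cong\Proj\bigoplus_{m\ge0}H^0(\calF,mD(t)),\qquad D(t)=(3-4t)\Hn+10t\Ht.$$
\item The cubic pair with period $\omega\in\calD$ is $t$-semistable if and only if $\alpha\le t\le\beta$. Here $\alpha=t_R$ if $R(\omega)$ has a component of type $R\in\calR_-$, and $\alpha=0$ otherwise. Similarly, $\beta=t_R$ if it has a component of type $R\in\calR_+$, and $\beta=\frac34$ otherwise.
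\item The walls in $(0,\frac34)$ are exactly $\frac13$ and the thirteen numbers $t_R$. The spaces $\calM(\frac13-\epsilon)$ and $\calM(\frac13+\epsilon)$ are the small modifications of $\calF^*$ on which $\Hn$ and $\Ht$, respectively, are $\bQ$-Cartier and relatively ample.
\item Each $Z_R$ is an irreducible Shimura subvariety of codimension $r=\operatorname{rank}R$. When $t$ moves away from $\frac13$ across a wall $t_0\neq\frac13$, the strict transforms of the $Z_R$ with $t_R=t_0$ are flipped, and nothing else changes. The flip contracts the strict transform of $Z_R$ to a point. It replaces it by a finite quotient of $\bP(d_1,\dots,d_r)$, where the $d_i$ are the degrees of the Weyl group of $R$.
\end{enumerate}
\end{theorem}

The two ends $\calM(0)$ and $\calM(\frac34)$ are the GIT moduli spaces of cubic threefolds and of cubic surfaces. The divisor $D(\frac13)$ is a multiple of the Hodge bundle $\lambda$, so the case $t=\frac13$ is the theorem of \cite{LPZ}. We use that theorem as an input. Part (1) follows from it quickly, and the substance lies in (2)--(4).

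Our second result gives all these spaces a modular meaning which does not refer to $\bP^4$. Let $\calK(c)$ be the K-moduli compactification of the space of log Fano pairs $(X,cS)$, where $X$ is a smooth cubic threefold and $S$ is a smooth hyperplane section.

\begin{theorem}[= Theorem \ref{Kmoduli}]\label{main2}
For every rational $c\in(0,\frac23]$ we have $\calK(c)\cong\calM(\frac{12c}{10+c})$. For $c>\frac23$ the space $\calK(c)$ is empty. In particular, $\calF^*\cong\calK(\frac27)$.
\end{theorem}

To prove Theorem \ref{main1} we show that $R(\omega)$ records the singularities of $(X,H)$, viewed as boundary singularities in the sense of Arnold \cite{Arn}. We then show that a singular point of type $R\in\calR_\pm$ forces a degeneration to one specific pair $P_R$, which is polystable at $t_R$. No computer calculation is involved. For Theorem \ref{main2} we follow the approach of Liu and Xu \cite{LX} to the case $c=0$. The additional step is a volume estimate for pairs. It relies on a recent preprint of Liu \cite{Liu25}, which is not used for Theorem \ref{main1}.

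\begin{remark}
Si, Zhang and Zhou list GIT walls for cubic pairs \cite[Prop. 5.1]{SZZ}, and show that $t$-stability is equivalent to the K-stability of $(\bP^4,\epsilon(X+tH))$ for $0<\epsilon\ll1$. A general algorithm for such walls is given in \cite{GM18}. We do not use these results, and we do not claim the numerical values of the walls as new. Our contribution is the description of the wall crossings by root systems and Shimura subvarieties, together with Theorem \ref{main2}.

Walls were related to singularities by Laza \cite{Laz} for a plane quintic and a line, and by Gallardo and Martinez-Garcia \cite{GM19} for a cubic surface and a plane. The K-moduli in the latter case are studied in \cite{GMS,MPZ}. For results of the same shape as ours on $K3$ surfaces, see \cite{LO21,ADL23}.
\end{remark}

\section{Singularities of cubic pairs and roots of the lattice $T$}\label{sec1}

In this section we compare automorphic forms with invariants of cubic pairs. We then show that the root system $R(\omega)$ determines the singularities of the pair with period $\omega$.

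Let $f$ and $l$ be equations of $X$ and $H$. Put $S=X\cap H$, and let $Y\subset\bP^5$ be the cubic fourfold defined by $F=f+ls^2$, where $s$ is a new variable. We call $(X,H)$ \emph{simple} if $Y$ has at worst A-D-E singularities. Let $\Sigma$ (resp. $V$) be the irreducible divisor in $\bfP$ where $X$ (resp. $S$) is singular. Their bidegrees are $(80,0)$ and $(32,24)$, see \cite[\S5]{LPZ}. Our starting point is the following.

\begin{theorem}[{\cite[Lem. 5.2, Lem. 5.4, Thm. 5.5]{LPZ}, \cite[Thm. 1.1]{YZ}}]\label{LPZthm}
Simple pairs are stable for $t=\frac13$. The period map extends to an isomorphism $\calM(\frac13)\cong\calF^*$. It takes the moduli space of simple pairs onto $\calF$, and it takes $\Sigma$ and $V$ to $\Hn$ and $\Ht$.
\end{theorem}

\begin{lemma}\label{codim2}
Outside a subset of codimension at least $2$ in $\bfP$, cubic pairs are simple and have trivial stabilizer in $\PGL(5,\bC)$. The ramification divisors of $\calD\to\calF$ are the hyperplanes orthogonal to roots, and each has ramification index $2$.
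\end{lemma}
\begin{proof}
The pairs outside $\Sigma\cup V$ are simple, as are the general members of $\Sigma$ and $V$. Smooth cubic threefolds with a nontrivial automorphism have at most $7$ moduli out of $10$ \cite{GL}. A general nodal cubic threefold has no nontrivial automorphism. Indeed, projection from the node is birational, and an automorphism must act trivially on the general canonical curve of genus $4$ formed by the lines through the node.

An isometry of $T$ fixing a divisor of $\calD$ pointwise has an eigenvalue of multiplicity at least $15$, which must be rational. If it acts nontrivially on $\calD$, it is therefore a reflection up to sign. By \cite[Lem. 4.2]{LPZ} this is the reflection in a root.
\end{proof}

\begin{proposition}\label{rings}
For all integers $k,a,b$, the period map induces isomorphisms
$$H^0(\calF,2k\lambda+a\Hn+b\Ht)\cong H^0(\bfP,\calO(3k+80a+32b,\,k+24b))^G,$$
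compatible with products. In particular, Theorem \ref{main1}(1) holds. The spaces $\calM(0)$ and $\calM(\frac34)$ are the GIT quotients for cubic threefolds and cubic surfaces.
\end{proposition}
\begin{proof}
By Lemma \ref{codim2}, the period map is a principal $\PGL(5,\bC)$-bundle after we remove subsets of codimension at least $2$ from $\bfP$ and $\calF$. Thus $\Hn$ and $\Ht$ pull back to $\Sigma$ and $V$.

The Hodge line is spanned by the residue $\omega(f,l)$ of $\Omega/F^2$, where $\Omega$ is the standard twisted volume form on $\bP^5$. This remains true for A-D-E cubic fourfolds \cite[\S3]{Loo09}. Rescaling $s$ gives
$$\omega(\xi f,\eta l)^{\otimes2}=\xi^{-3}\eta^{-1}\,\omega(f,l)^{\otimes2}\qquad(\xi,\eta\in\bC^*).$$
So $2\lambda$ pulls back to $\calO(3,1)$. The isomorphisms follow by descent and normality. Since $D(t)$ pulls back to $\calO(240,240t)$, we obtain Theorem \ref{main1}(1).

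The claim about $\calM(0)$ is clear. If $\Phi$ is an invariant of bidegree $(4m,3m)$, then $\Phi(f,x_0)$ is unchanged when the coordinate $x_0$ is rescaled in $f$. Hence it depends only on $f|_{x_0=0}$. This identifies such $\Phi$ with the invariants of cubic surfaces of degree $4m$.
\end{proof}

A \emph{singular point} of $(X,H)$ is a singular point $p$ of $X$ or of $S$. Take affine coordinates $x_0,\dots,x_3$ with $H=(x_0=0)$. The first order deformations of the germ of the pair at $p$ are given by
$$T^1_p=\calO_{\bP^4,p}/(f,\,x_0\partial_0f,\,\partial_1f,\,\partial_2f,\,\partial_3f).$$

\begin{definition}\label{types}
Let $R$ be an A-D-E symbol. The point $p$ has \emph{type} $R$ if $p\notin H$ and $X$ has a singularity $R$ at $p$. It has type $R(2)$ if $X$ is smooth at $p$ and $S$ has a singularity $R$. It has type $B_k$, $C_k$ or $F_4$ if, in analytic coordinates centered at $p$ with $H=(x_0=0)$, the equation of $X$ is respectively
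$$x_0x_1+x_1^k+x_2x_3,\qquad x_0^k+x_1^2+x_2x_3,\qquad x_0^2+x_1^3+x_2x_3.$$
The \emph{null line} of a corank $1$ point of $X$ is the vertex of its tangent cone. A point of type $A_7$ or $C_8$ has type $A_7'$ or $C_8'$ if its null line lies in a plane contained in $X$.
\end{definition}

Our $B_k$ and $C_k$ are Arnold's $C_k$ and $B_k$. We need the following facts from \cite{Bri,Arn}. For each type, the base of the miniversal deformation is $\mathfrak h_p/W_p$, where $W_p$ is the corresponding Weyl group and $\mathfrak h_p$ its reflection representation. The quasi-homogeneous weights of $T^1_p$ are negative and proportional to the degrees of $W_p$. The discriminant is the image of the mirrors. With our convention, $X$ is singular along the mirrors of short roots, and $S$ along those of long roots.

\begin{lemma}\label{simple}
A cubic pair is simple if and only if each of its singular points has one of the types in Definition \ref{types}.
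\end{lemma}
\begin{proof}
Away from $H$, the function $F$ is a suspension of $f$. If $X$ is smooth at a singular point of $S$, then $Y$ has two singular points over it, both suspensions of the singularity of $S$. The types $B_k,C_k,F_4$ give singularities $A_{2k-1},D_{k+1},E_6$ of $Y$.

Conversely, let $p\in H$ be a singular point of $X$ on a simple pair. If $S$ has a node at $p$, the splitting lemma gives type $C_k$. If $S$ has corank $1$, write $f=x_2x_3+\varphi(x_0,x_1)$. We get $B_k$ if $\varphi$ contains $x_0x_1$. Otherwise we get $F_4$ if $\varphi$ contains both $x_0^2$ and $x_1^3$.

Three cases remain: $x_0^2$ is missing, $x_1^3$ is missing, or $S$ has corank at least $2$. In suitable coordinates $(x_0,\dots,x_3,s)$, the function $F$ then has order at least $1$ for the weights
$$\tfrac16(2,2,3,3,2),\qquad\tfrac14(2,1,2,2,1),\qquad\tfrac16(4,2,2,3,1),$$
respectively. So it deforms to $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$, which is impossible.
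\end{proof}

\begin{proposition}\label{dictionary}
Let $(X,H)$ be a simple pair with period $\omega$. The deformations of $(X,H)$ are versal for all its singular points simultaneously. The irreducible components of $R(\omega)$ correspond bijectively to the singular points. This correspondence preserves types (disregarding primes) and is compatible with small deformations.
\end{proposition}
\begin{proof}
Let $M$ be the Jacobian ring of $F$. By \cite[Thm. 3.1]{Dim}, for a cubic fourfold with isolated singularities, the map from cubic forms to the sum of the Tjurina algebras has a cokernel of dimension $\dim M_3-20$. An A-D-E cubic fourfold is GIT stable (see \cite[\S3]{Loo09}), so its stabilizer is finite. Hence $\dim M_3=56-36=20$, and the map is onto. Now take invariants under $s\mapsto-s$. The invariant part of the target is $\bigoplus_pT^1_p$. The form $f'+l's^2$ goes to $f'-l'\partial_0f$, the class of the deformation $(f',l')$. This proves versality.

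Let $B$ be the germ of a slice to the orbit of $(X,H)$. We have shown that $B\to\prod_p\mathfrak h_p/W_p$ is a submersion. Its pullback $\widetilde B$ to $\prod_p\mathfrak h_p$ is therefore a smooth germ. By Lemma \ref{codim2}, the finite map $B\to(\calF,[\omega])$ is \'etale in codimension $1$. So $\widetilde B$ and $(\calD,\omega)$ are smooth finite covers of $(\calF,[\omega])$ with the same ramification: the index is $2$ over $\Hn\cup\Ht$ and $1$ over every other divisor.

A component of their normalized fiber product is \'etale in codimension $1$ over both germs. By purity of the branch locus it is isomorphic to both. Hence $\widetilde B\cong(\calD,\omega)$ over $\calF$. This isomorphism matches the ramification divisors and the reflections in them. It thus identifies $\prod_pW_p$ with the Weyl group of $R(\omega)$ as reflection groups. On both sides the short roots are those whose mirrors lie over $\Hn$, so the types agree. The same isomorphism gives the correspondence for nearby pairs.
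\end{proof}

\section{The stability interval of a cubic pair}\label{sec2}

We now determine the slopes for which a cubic pair is semistable. The normal forms used below are in the spirit of \cite{All} and \cite{BW}.

Use coordinates $z,x,y,u,v$ on $\bP^4$. A \emph{weight} is a vector $w=(w_x,w_y,w_u,w_v)\in\bZ^4$. The coordinate $z$ always has weight $0$, and $|w|$ denotes the sum of the entries. Let $w(f)$ be the least weight of a monomial of $f$. The terms of least weight in $f$ and $l$ form the \emph{initial pair}, which lies in the orbit closure of $(X,H)$. By the Hilbert-Mumford criterion, $(X,H)$ is $t$-semistable if and only if
\begin{equation}\label{mu}
\mu_t(w):=5w(f)-3|w|+t\,\bigl(5w(l)-|w|\bigr)\le0
\end{equation}
for all coordinates and weights.

These inequalities, of which finitely many suffice, define a closed interval $I(X,H)\subset[0,\frac34]$, possibly empty. It contains $0$ (resp. $\frac34$) if and only if $X$ (resp. $S$) is semistable \cite[Prop. 5.1]{LPZ}. If the pair is stable for some $t\in(0,\frac34)$, then $t$ is interior to $I(X,H)$ and the pair is stable throughout the interior. A \emph{wall} is a number in $(0,\frac34)$ that is an endpoint of some $I(X,H)$. We note the following standard fact.

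\smallskip
$(*)$ \emph{If $t_0\in(0,\frac34)$ is an endpoint of $I(X,H)$, then the orbit closure of $(X,H)$ contains a pair whose interval is $\{t_0\}$.}
\smallskip

Indeed, some nonconstant function $\mu_t(w)$ vanishes at $t_0$. The initial pair is then $t_0$-semistable, and $w$ or $-w$ destabilizes it for every other $t$.

A cubic surface with at worst $A_1$ and $A_2$ singularities is semistable. By Allcock \cite[\S1]{All}, a cubic threefold with at worst $A_1,\dots,A_4$ singularities is stable, and the cubics
\begin{equation}\label{allcock}
zuv+x^3+y^3,\qquad zuv+zy^2+ux^2+\gamma\, xyv+\gamma'v^3\quad\bigl((\gamma,\gamma')\ne(0,0)\bigr)
\end{equation}
are semistable.

For each $R\in\calR_-\cup\calR_+$, Table \ref{table} gives a pair $P_R=(f_R,l_R)$ which is homogeneous for a weight $w_R$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{|c|l|c|c|c|c|}
\hline
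$R$ & \multicolumn{1}{c|}{$f_R$} & $l_R$ & $w_R$ & $(a_1,\dots,a_4;b)$ & $t_R$\\ \hline\hline
$A_7'$ & $zuv+zy^2+ux^2+yv^2$ & $z$ & $(1,4,6,2)$ & $(4,3,4,2;1)$ & $1/13$\\
$D_5$ & $zu^2+zv^2+ux^2+xy^2$ & $z$ & $(2,3,4,4)$ & $(3,4,2,4;1)$ & $1/13$\\
$C_8'$ & $zuv+zy^2+ux^2+yv^2$ & $x$ & $(1,4,6,2)$ & $(3,2,2,1;1)$ & $1/8$\\
$D_6$ & $zuv+ux^2+xv^2+xy^2$ & $z$ & $(1,2,3,2)$ & $(8,2,1,5;2)$ & $1/8$\\
$D_7$ & $zuv+ux^2+v^3+xy^2$ & $z$ & $(2,5,8,4)$ & $(9,3,1,6;3)$ & $3/19$\\
$E_6$ & $zu^2+zv^2+ux^2+y^3$ & $z$ & $(3,4,6,6)$ & $(3,6,6,4;3)$ & $3/19$\\
$D_8$ & $zuv+ux^2+yv^2+xy^2$ & $z$ & $(1,3,5,2)$ & $(5,2,1,3;2)$ & $2/11$\\
$E_7$ & $zuv+ux^2+xyv+y^3$ & $z$ & $(2,3,5,4)$ & $(6,3,3,2;3)$ & $3/14$\\
$E_8$ & $zuv+ux^2+xv^2+y^3$ & $z$ & $(3,5,9,6)$ & $(9,6,3,5;6)$ & $6/23$\\ \hline
$E_6(2)$ & $zu^2+ux^2+v^3+z^2y$ & $y$ & $(3,12,6,4)$ & $(6,12,8,9;15)$ & $3/7$\\
$B_6$ & $zuv+ux^2+v^3+zxy$ & $y$ & $(1,5,4,2)$ & $(6,3,1,3;6)$ & $6/13$\\
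$D_5(2)$ & $zu^2+ux^2+xv^2+z^2y$ & $y$ & $(2,8,4,3)$ & $(6,4,8,5;11)$ & $11/23$\\
$B_5$ & $zuv+ux^2+xv^2+zxy$ & $y$ & $(1,4,3,2)$ & $(5,2,1,2;5)$ & $1/2$\\
$A_5(2)$ & $zuv+ux^2+v^3+z^2y$ & $y$ & $(1,6,4,2)$ & $(6,6,2,3;9)$ & $9/17$\\
$D_4(2)$ & $zu^2+x^3+v^3+z^2y$ & $y$ & $(2,6,3,2)$ & $(6,4,4,3;9)$ & $9/17$\\
$A_4(2)$ & $zuv+ux^2+xv^2+z^2y$ & $y$ & $(1,5,3,2)$ & $(3,2,1,1;4)$ & $4/7$\\
$B_4$ & $zu^2+zv^2+ux^2+zxy$ & $y$ & $(1,3,2,2)$ & $(3,5,4,2;8)$ & $4/7$\\
$A_3(2)$ & $zu^2+zv^2+ux^2+z^2y$ & $y$ & $(1,4,2,2)$ & $(2,4,4,1;7)$ & $7/11$\\ \hline
\end{tabular}
\medskip
\caption{The pairs $P_R$}\label{table}
\end{table}

\begin{lemma}\label{PR}
The pair $P_R$ is polystable for $t=t_R$, and $I(P_R)=\{t_R\}$. The identity component of its stabilizer $G_R\subset G$ is the $\bC^*$ defined by $w_R$. The eighteen pairs $P_R$ are mutually inequivalent.
\end{lemma}
\begin{proof}
Let $m_1,\dots,m_4$ be the monomials of $f_R$ in the order written. In each row, $m_1^{a_1}\cdots m_4^{a_4}\,l_R^{\,b}$ is a power of $zxyuv$, and $t_R=b/\sum a_i$. The $m_i$ are multiplicatively independent. So after rescaling the coordinates, the $i$-th term of $f_R$ has squared norm $a_i$ for the unitarily invariant norm. The diagonal part of the $\mathrm{SU}(5)$ moment map for $\calO(1,t_R)$ then vanishes. The off-diagonal part vanishes because no two $m_i$ have a common quadratic factor. Hence $P_R$ is polystable by the Kempf-Ness theorem.

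The slope $5w_R(l_R)-|w_R|$ of $\mu_t(w_R)$ is negative for $R\in\calR_-$ and positive for $R\in\calR_+$. Therefore $I(P_R)=\{t_R\}$.

The group $G_R$ is reductive. The five coordinates have distinct weights, except in six rows where two of them coincide. In those rows the centralizer of $w_R$ in $G_R$ preserves three lines in the corresponding plane of linear forms. They are the factors of $u(u^2+v^2)$ for $D_5$, $E_6$, $B_4$ and $A_3(2)$, of $v(v^2+y^2)$ for $D_6$, and of $x^3+v^3$ for $D_4(2)$. So the identity component of the centralizer is always diagonal, and hence one-dimensional. Thus $G_R^0$ has rank $1$. It acts by a nontrivial character on the fiber of $\calO(0,1)$, so it is $\bC^*$.

Finally, whenever two rows share a value $t_R$, exactly one of them has a repeated weight.
\end{proof}

We say that $(X,H)$ has \emph{leading term} $P_R$ at $p$ if, in some coordinates with $p=[1,0,0,0,0]$, its initial pair for $w_R$ is $P_R$. The coefficients of the four monomials play no role as long as they are nonzero. In this situation $p$ has type $R$. This follows by splitting off the quadratic part of $f_R|_{z=1}$, since terms of higher weight do not change a simple quasi-homogeneous singularity. For $A_7'$ and $C_8'$, note that $w_R(f)=8$ forces $X$ to contain the plane $(u=y=0)$.

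\begin{lemma}\label{left}
Let $(X,H)$ be $t$-semistable for some $t<\frac13$, and let $p$ be a singular point of $X$. Then one of the following holds.
\begin{enumerate}
\item $X$ has a singularity $A_1$, $A_2$, $A_3$ or $A_4$ at $p$.
\item $X$ is semistable. At $p$ it has a singularity $D_4$ or $A_5$, or a singularity of corank $1$ whose null line lies in no plane of $X$.
\item $(X,H)$ has leading term $P_R$ at $p$ for some $R\in\calR_-$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $3w(f)\ge2|w|>0$ and $w(l)\ge0$, then $\mu_t(w)\ge(\frac13-t)|w|>0$. So in any coordinates we have $w(f)<d$ for each of the following $(w;d)$:
\begin{equation}\label{leftweights}
(2,2,3,2;6),\ \ (0,1,1,1;2),\ \ (0,1,2,0;2),\ \ (1,1,2,2;4),\ \ (1,2,4,2;6).
\end{equation}
Put $p=[1,0,0,0,0]$ and $f=zq+c$ with $q,c\in\bC[x,y,u,v]$. The first weight shows that $q$ has rank at least $2$. The second shows that $X$ is not singular along a line. The third shows that $f\notin(u,y^2)$. If $q$ has rank $4$, then $p$ is a node.

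\emph{Rank $3$.} Let $q=q(y,u,v)$. If $c$ contains $x^3$, the singularity is $A_2$. Otherwise the coefficient of $x^2$ is a linear form $\ell(y,u,v)$, which is nonzero since $X$ is not singular along the null line. If the line $(\ell=0)$ is not tangent to the conic $(q=0)$, the singularity is $A_3$. If it is tangent, we may take $q=uv+y^2$ and $\ell=u$. Then
\begin{equation}\label{gammas}
f\equiv\gamma_1xyv+\gamma_2xv^2+\gamma_3v^3+\gamma_4yv^2\pmod{(u,y^2)},
\end{equation}
and not all $\gamma_i$ vanish. If $\gamma_2\ne0$, the weight $(2,5,6,4)$ shows that the singularity is $A_4$.

Suppose $\gamma_2=0$ and $(\gamma_1,\gamma_3)\neq(0,0)$. The initial form for $(1,3,4,2)$ is the second cubic in \eqref{allcock}, so $X$ is semistable. If $\gamma_3=0$, the singularity is $A_5$. If $\gamma_3\neq0$, no plane of $X$ contains the null line, because such a plane would lie in $(q=\ell=0)$ and hence equal $(u=y=0)$. So (2) holds.

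In the remaining case only $\gamma_4$ is nonzero, and $f$ has initial form $f_{A_7'}$ for $w_{A_7'}$.

\emph{Rank $2$.} Let $q=q(u,v)$ and $c_0=c(x,y,0,0)$. The fourth weight in \eqref{leftweights} gives $c_0\ne0$. If $c_0$ has distinct roots, the singularity is $D_4$. The initial form for $(2,2,3,3)$ is then equivalent to the first cubic in \eqref{allcock}, and (2) holds. Otherwise we may take $c_0=xy^2$ or $c_0=y^3$. As before, the coefficient $\ell(u,v)$ of $x^2$ is nonzero.

If $\ell$ does not divide $q$, take $q=u^2+v^2$ and $\ell=u$. We get the initial form $f_{D_5}$ or $f_{E_6}$. If $\ell$ divides $q$, take $q=uv$ and $\ell=u$, so that \eqref{gammas} holds again.
\begin{itemize}
\item Let $c_0=xy^2$. Adding a multiple of $v$ to $y$, we arrange $\gamma_1=0$. According as the first nonzero coefficient is $\gamma_2$, $\gamma_3$ or $\gamma_4$, we get the initial form $f_{D_6}$, $f_{D_7}$ or $f_{D_8}$.
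\item Let $c_0=y^3$. The last weight in \eqref{leftweights} excludes $\gamma_1=\gamma_2=0$. We get $f_{E_7}$ if $\gamma_1\ne0$, and $f_{E_8}$ otherwise.
\end{itemize}

\emph{The hyperplane.} Suppose that $f$ has one of the initial forms $f_R$ just found. If $p\notin H$, the initial form of $l$ is $z$, and (3) holds. Let $p\in H$. Take $w=(2,3,4,4)$ in rank $2$ and $w=(1,4,6,2)$ in rank $3$. In both cases $w(f)=8$ and $|w|=13$. If $w(l)\ge2$, then $\mu_t(w)\ge1-3t>0$. Hence $w(l)=1$. So the rank is $3$, the initial form of $l$ is $x$, and the leading term is $P_{C_8'}$.
\end{proof}

\begin{lemma}\label{right}
Suppose that in all coordinates with $l=y$ we have $w(f)<d$ for each of the following $(w;d)$:
\begin{equation}\label{rightweights}
(0,1,1,0;1),\ \ (0,2,1,1;2),\ \ (1,3,1,1;3),\ \ (2,4,3,2;6),\ \ (1,2,2,2;4).
\end{equation}
Then $S$ is a surface, and at each singular point $p$ of $S$ other than $A_1$ and $A_2$ the pair has leading term $P_R$ for some $R\in\calR_+$. The hypothesis holds if $(X,H)$ is $t$-semistable for some $t>\frac13$.
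\end{lemma}
\begin{proof}
Each entry of \eqref{rightweights} satisfies $3d+w_y=2|w|$ and $5w_y>|w|$. So $w(f)\ge d$ implies that $\mu_{1/3}(w)\ge0$ and that $\mu_t(w)$ is strictly increasing. This proves the last assertion.

Put $g=f|_{y=0}$. The first three weights show that $g$ has no linear factor (in particular $g\neq0$), that $S$ is not singular along a line, and that $S$ is not a cone. Take $p=[1,0,0,0,0]$ and write $g=zq+c$ with $q,c\in\bC[x,u,v]$. Then $q$ has rank $1$ or $2$.

Let $q=q(u,v)$ have rank $2$. Since $p$ is not an $A_2$ point, $x^3$ is missing. The coefficient $\ell(u,v)$ of $x^2$ is nonzero. If $\ell$ does not divide $q$, we get the initial form $zu^2+zv^2+ux^2$, of type $A_3$. Otherwise take $q=uv$ and $\ell=u$. Since $u$ does not divide $g$, one of $xv^2$ and $v^3$ occurs. We get $zuv+ux^2+xv^2$, of type $A_4$, if $xv^2$ occurs. If not, we get $zuv+ux^2+v^3$, of type $A_5$.

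Let $q=u^2$. The form $c(x,0,v)$ is nonzero, so we may take it to be $x^3+v^3$, $xv^2$ or $v^3$. In the last two cases $ux^2$ occurs, since $g\notin(u,v)^2$. We get the initial forms $zu^2+x^3+v^3$, $zu^2+ux^2+xv^2$ and $zu^2+ux^2+v^3$, of types $D_4$, $D_5$ and $E_6$.

In all six cases the weights of $x,u,v$ are those of the corresponding row of Table \ref{table}. If $f$ contains $z^2y$, the leading term is thus $P_R$, with $R$ one of $A_3(2)$, $A_4(2)$, $A_5(2)$, $D_4(2)$, $D_5(2)$, $E_6(2)$. Suppose $z^2y$ is missing. The fourth weight in \eqref{rightweights} excludes $q=u^2$, and the fifth then shows that $f$ contains $zxy$. So the leading term is $P_{B_4}$, $P_{B_5}$ or $P_{B_6}$.
\end{proof}

It remains to compare the two meanings of the prime.

\begin{lemma}\label{prime}
In Proposition \ref{dictionary}, a singular point has type $A_7'$ (resp. $C_8'$) if and only if the corresponding component of $R(\omega)$ does.
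\end{lemma}
\begin{proof}
Consider first a simple pair with four nodes of $X$ outside $H$, and let $\epsilon_1,\dots,\epsilon_4$ be the corresponding roots. We claim that $\sum\epsilon_i\in2T^*$ if and only if the nodes are coplanar. No three of the nodes are collinear, since $X$ is not singular along a line. So up to projective equivalence there are two configurations. The simple pairs with nodes at a fixed configuration outside $H$ form an irreducible family. By Proposition \ref{dictionary}, the lattice condition is constant along it.

A general cubic singular at the five coordinate points has exactly five nodes. If the condition held for non-coplanar nodes, two quadruples of these nodes would give $\epsilon_1-\epsilon_5\in2T^*$. This would be a long root in a system of type $5A_1$, which is absurd.

It now suffices to find one pair satisfying the condition. Let $e_1,e_2$ be primitive isotropic vectors in the two copies of $U$. Let $\rho_1,\rho_2$ be orthogonal simple roots in one copy of $D_4$, and $\rho_3,\rho_4$ in another. The orthogonal short roots
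$$\rho_1+e_1,\qquad\rho_2+e_2,\qquad\rho_3+e_1+e_2,\qquad\rho_4$$
span a primitive sublattice. Their sum lies in $2T^*$, but no sum or difference of two of them does. A very general $\omega$ orthogonal to them has $R(\omega)=4A_1$, and gives the required pair. The claim follows.

Now let $p$ have type $A_7$ or $C_8$. Moving $H$ off $p$ reduces the second case to the first. By versality, $p$ deforms to four nodes. Any four orthogonal roots of $A_7$ have sum congruent to $\delta_1+\delta_3+\delta_5+\delta_7$ modulo twice the root lattice.

Suppose the root system has type $A_7'$. Then the four nodes are coplanar. Their plane lies in the cubic, since no plane cubic is singular at four points in general position. In the limit, $X$ contains a plane through a length $4$ subscheme of its singular scheme at $p$. The singular scheme is curvilinear and tangent to the null line, so this plane contains the null line.

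Conversely, suppose $p$ has type $A_7'$. A simple pair is semistable for $t$ near $\frac13$, so by Lemma \ref{left} its leading term at $p$ is $P_{A_7'}$. Write $f=uq_1+yq_2$. On the plane $(u=y=0)$ we have $q_2=v^2$ and $q_1\equiv x^2\pmod v$, so these two conics meet only at $p$. A small general change of $q_2$ produces four coplanar singular points near $p$. They are nodes, because $4A_1$ is the only subdiagram of $A_7$ with four components. The claim finishes the proof.
\end{proof}

\begin{theorem}\label{interval}
Let $I(X,H)=[\alpha,\beta]$ be nonempty.
\begin{enumerate}
\item Suppose $\alpha<\frac13$. If the pair has a point of type $R\in\calR_-$, then it has leading term $P_R$ there, and $\alpha=t_R$. If it has no such point, then $\alpha=0$.
\item Suppose $\beta>\frac13$. If the pair has a point of type $R\in\calR_+$, then it has leading term $P_R$ there, and $\beta=t_R$. If it has no such point, then $\beta=\frac34$.
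\end{enumerate}
In particular, Theorem \ref{main1}(2) holds.
\end{theorem}
\begin{proof}
By Lemmas \ref{left} and \ref{right}, the leading term at a point of type $R$ is $P_R$. The orbit closure then contains $P_R$, so the pair is $t_R$-semistable. The function $\mu_t(w_R)$ is the same for the pair as for $P_R$. It is thus positive on the side of $t_R$ away from $\frac13$, and $t_R$ is the asserted endpoint. If there is no such point, the same lemmas show that $X$ (resp. $S$) is semistable.

For a simple pair we have $\alpha<\frac13<\beta$. The last assertion follows from Proposition \ref{dictionary} and Lemma \ref{prime}.
\end{proof}

\section{Flipping the Shimura subvarieties}\label{sec3}

In this section we describe the wall crossings and complete the proof of Theorem \ref{main1}. We use the general theory of \cite{DH,Tha}. In particular, for $t$ in a chamber adjacent to a wall $t_0$, we have $\bfP^{ss}(t)\subset\bfP^{ss}(t_0)$ and a projective morphism $\calM(t)\to\calM(t_0)$.

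\begin{lemma}\label{nonempty}
Let $R\in\calR_-\cup\calR_+$ have rank $r$. Then $Z_R$ is a nonempty union of Shimura subvarieties of dimension $14-r$.
\end{lemma}
\begin{proof}
If $R_0$ is a component of $R(\omega)$, then it is the full root system at a very general point of $\calD\cap R_0^\perp$. So $Z_R$ is a union of images of such subdomains. By Proposition \ref{dictionary} and Lemma \ref{prime}, it remains to find a simple pair with a point of type $R$.

Let $R\in\calR_-$. The cubic $X=(f_R=0)$ is unstable, since $0\notin I(P_R)$. Lemma \ref{left}, applied to $P_R$, shows that $X$ has only A-D-E singularities. Take $H$ general, or general through $p$ if $R=C_8'$.

Let $R\in\calR_+$. Lemma \ref{right}, applied to $P_R$, shows that the surface defined by $g=f_R|_{y=0}$ has only A-D-E singularities. Take $l=y$ and $f=g+yq$, where $q$ is a general quadric, or a general quadric through $p$ if $R=B_k$.

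In all cases $p$ has type $R$, and the pair is simple by Bertini's theorem and Lemma \ref{simple}.
\end{proof}

\begin{theorem}\label{flips}
The walls other than $\frac13$ are the numbers $t_R$. Let $t_0$ be one of them, and let $t',t''$ lie in the two adjacent chambers, with $t'$ on the side of $\frac13$. The morphisms
$$\calM(t')\longrightarrow\calM(t_0)\longleftarrow\calM(t'')$$
are isomorphisms away from the points $[P_R]$ with $t_R=t_0$. Their reduced fibers $E_R'$ and $E_R''$ over $[P_R]$ are as follows.
\begin{enumerate}
\item $E_R'$ is the strict transform of $Z_R$. It is a finite quotient of a weighted projective space of dimension $14-r$. In particular, $Z_R$ is irreducible.
\item $E_R''$ is a finite quotient of $\bP(d_1,\dots,d_r)$, the weighted projectivization of the miniversal deformation space of the singularity $R$.
\end{enumerate}
The diagram is the flip of $\Hn$ if $t_0<\frac13$, and of $\Ht$ if $t_0>\frac13$.
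\end{theorem}
\begin{proof}
Each $t_R$ is a wall by Lemma \ref{PR}. Conversely, let $t_0\ne\frac13$ in $(0,\frac34)$ be an endpoint of $I(X,H)$. By $(*)$ the pair degenerates to one with interval $\{t_0\}$. By Theorem \ref{interval} the latter degenerates to some $P_R$ with $t_R=t_0$. This determines the walls. It also shows that the three semistable loci agree over the complement of the points $[P_R]$. So both morphisms are isomorphisms there.

Let $N$ be the normal space to the orbit of $P_R$. By Lemma \ref{PR} it has dimension $38-23=15$. Write $N=N_-\oplus N_0\oplus N_+$, where the summands consist of the perturbations of $P_R$ by terms of lower, equal and higher weight for $w_R$. By Luna's slice theorem, $\calM(t_0)$ is \'etale locally $N/\!\!/G_R$ near $[P_R]$. The spaces $\calM(t')$ and $\calM(t'')$ correspond to the quotients of $N$ twisted by two characters of opposite signs on $G_R^0=\bC^*$.

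Points of $N_0$ near the origin represent pairs fixed by $w_R$. Their interval is $\{t_0\}$, so they map to a finite subset of $\calM(t_0)$. Since $N_0\to N/\!\!/G_R$ is finite, we get $N_0=0$. The weight $w_R$ destabilizes $N_+$ at $t''$, and its opposite destabilizes $N_-$ at $t'$. Therefore
$$E_R'=(N_+\setminus0)/G_R,\qquad E_R''=(N_-\setminus0)/G_R.$$

The pairs in $E_R'$ have $t_0$ as an endpoint of their interval. By Theorem \ref{interval} and the last assertion of Lemma \ref{PR}, they are exactly the $t'$-semistable pairs with a point of type $R$. A simple pair with such a point is stable at $\frac13$ and semistable at $t_0$, hence stable at $t'$. So the simple pairs form an open subset of the irreducible variety $E_R'$, and the birational map $\calM(t')\dashrightarrow\calF$ identifies this subset with $Z_R^\circ$. Lemma \ref{nonempty} now gives (1). It also gives $\dim N_+=15-r$, and so $\dim N_-=r$.

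Next consider the $\bC^*$-equivariant map $N\to T^1_p$, where $p=[1,0,0,0,0]$. We claim that it is onto. Set $z=1$. The image contains the classes of all polynomials of degree at most $3$. For $D_4(2)$ the space $T^1_p$ has basis $1,x,v,xv$. In the other cases the relation $\partial f_R/\partial u=0$ makes $x^2$ equal to a linear form in $T^1_p$. So the image contains $x^i$ for $i\le6$, and $x^iy$ and $x^iv$ for $i\le3$. These monomials include the standard monomial basis of $T^1_p$, unless $R=C_8'$. In that case $T^1_p=\bC[x]/(x^8)$, and the remaining class $\partial f_R/\partial x=-2x^7$ is obtained by translating $H$. The claim follows.

The space $T^1_p$ has dimension $r$ and only negative weights. Hence $N_-\cong T^1_p$, which proves (2).

Both morphisms are small, since $3\le r\le8$. If $t_0<\frac13$, then $D(t'')$ is a positive combination of $D(t_0)$ and $\Hn$, while $D(t_0)$ is a positive combination of $D(t')$ and $\Hn$. So $\Hn$ is relatively ample on $\calM(t'')$ and relatively anti-ample on $\calM(t')$. The case $t_0>\frac13$ is the same with $\Ht$.
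\end{proof}

\begin{theorem}\label{central}
The value $\frac13$ is a wall, and
$$\calM(\tfrac13-\epsilon)\cong\Proj_{\calF^*}\bigoplus_{m\ge0}\calO(m\Hn),\qquad\calM(\tfrac13+\epsilon)\cong\Proj_{\calF^*}\bigoplus_{m\ge0}\calO(m\Ht).$$
Both morphisms to $\calF^*$ are small. They fail to be isomorphisms exactly over the boundary points represented by $\frac13$-semistable pairs $(f,y)$ in which $f$ is $w$-homogeneous of degree $d$ for some $(w;d)$ in \eqref{rightweights}.
\end{theorem}
\begin{proof}
The pairs in the statement have interval $\{\frac13\}$. They are not stable, so they map to the boundary. One of them is $(z^2y+xuv,y)$, by the moment map argument of Lemma \ref{PR} with $(a_1,a_2;b)=(1,2;1)$. Hence $\frac13$ is a wall.

Conversely, consider a pair with interval $\{\frac13\}$. Its section $S$ is not a semistable cubic surface, and it has no leading term $P_R$. So the hypothesis of Lemma \ref{right} fails for some $(w;d)$. Then $\mu_{1/3}(w)=0$ and $w(f)=d$, and the initial pair is as in the statement. By $(*)$, both morphisms are isomorphisms away from the indicated points.

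They are not isomorphisms near such a point. Otherwise a multiple of $\calO(1,\frac13\pm\epsilon)$ would descend to $\calM(\frac13)$ there, whereas $w$ acts nontrivially on its fiber. The morphisms are small because the non-simple pairs have codimension at least $2$ in $\bfP$. As in the previous proof, $\Hn$ (resp. $\Ht$) is $\bQ$-Cartier and relatively ample. The two formulas follow from \cite[Lem. 6.2]{KM}.
\end{proof}

\begin{remark}
By Proposition \ref{rings}, the walls $t_R$ correspond to the divisors
$$\lambda+\tfrac1{8k}\Hn\quad(k=2,4,6,8,12,24),\qquad\lambda+\tfrac1{8k}\Ht\quad(k=1,2,3,4,5,6,9).$$
For a simply laced $R$ with Coxeter number $h$, we have $k=h-6$ in the first list and $k=h-3$ in the second. The isometry class of a root system does not determine its behavior: $A_7'$ gives a wall, while the other systems of type $A_7$ do not.
\end{remark}

\section{K-moduli of cubic pairs}\label{sec4}

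We identify $\calM(t)$ with a K-moduli space. The main point is that a K-semistable limit of cubic pairs is again a cubic pair.

Let $c\in(0,1)$ be rational. Consider the K-moduli stack of \cite[\S3]{ADL24}, in which the boundary divisor is flat over the base. Let $\mathfrak K(c)$ be the reduced closure of the locus of K-semistable $(X,cS)$, with $X$ a smooth cubic threefold and $S$ a smooth hyperplane section. K-semistability is an open condition, and $\mathfrak K(c)$ has a projective good moduli space $\calK(c)$ on which the CM line bundle is ample (see \cite{ADL24} and \cite[Thm. 1.3]{LXZ}).

We use the following properties of the local volume $\hvol$ of a klt threefold pair $(W,\Delta)$ at a point $x$.
\begin{enumerate}
\item[(V1)] If $(W,\Delta)$ is a K-semistable log Fano pair, then $\hvol(x,W,\Delta)\ge\frac{27}{64}(-K_W-\Delta)^3$ \cite[Prop. 4.6]{LL}.
\item[(V2)] A crepant Galois cover of germs of degree $r$ multiplies $\hvol$ by $r$ \cite[Thm. 1.3]{XZ}.
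\item[(V3)] We have $\hvol(x,W,\Delta)\le\lct(W,\Delta;\mathfrak m_x)^3\cdot\operatorname{mult}_xW$ \cite[Thm. 27]{Liu18}.
\item[(V4)] If $x\in W$ is Gorenstein canonical and not a hypersurface singularity, then $\hvol(x,W)\le9$ \cite[Thm. 1.1]{Liu25}.
\end{enumerate}

\begin{lemma}\label{volume}
Let $x$ be a singular point of a Gorenstein canonical threefold $W$. Let $D$ be an effective Cartier divisor through $x$ such that $(W,cD)$ is klt. Then
$$\hvol(x,W,cD)<\tfrac{81}{32}(2-c)^3.$$
\end{lemma}
\begin{proof}
Suppose first that $x$ is a hypersurface singularity. Its multiplicity $m$ is $2$ or $3$. Inversion of adjunction and the ordinary blowup of the ambient space give $\lct(W,cD;\mathfrak m_x)\le4-m-c$. By (V3) the volume is at most $m(4-m-c)^3\le2(2-c)^3$.

Now suppose that $x$ is not a hypersurface singularity. If $c\le\frac9{20}$, then (V4) bounds the volume by $9<\frac{81}{32}(\frac{31}{20})^3$, which suffices.

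Let $c\ge\frac9{20}$, and let $\pi:W'\to W$ be a $\bQ$-factorial terminalization. Since $x$ is not a compound Du Val point, $\pi$ contracts a prime divisor $E$ to $x$ \cite[Thm. 5.34]{KM}. The divisor $\pi^*D$ contains $E$ and the strict transform of $D$. As $\pi^{-1}(x)$ is connected, $E$ meets another component of $\pi^*D$. The intersection contains a curve, because $W'$ is $\bQ$-factorial. A general point $x'$ of this curve is smooth on $W'$, and $\operatorname{mult}_{x'}\pi^*D\ge2$.

The valuation $\operatorname{ord}_{x'}$ thus has log discrepancy at most $3-2c$. Its volume on $W$ is at most $1$, since $\calO_{W,x}\subset\calO_{W',x'}$. Therefore
$$\hvol(x,W,cD)\le(3-2c)^3\le\left(\tfrac{42}{31}\right)^3(2-c)^3<\tfrac{81}{32}(2-c)^3.$$
\end{proof}

\begin{proposition}\label{limits}
If $(X,cS)$ belongs to $\mathfrak K(c)$, then $X$ is a cubic threefold and $S$ is a hyperplane section.
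\end{proposition}
\begin{proof}
Realize $(X,cS)$ as the central fiber of a $\bQ$-Gorenstein family $(\calX,c\calS)\to C$ over a smooth curve, whose other fibers are smooth cubic pairs. After shrinking $C$ we have $-K_\calX\sim2\calS$. In particular, $\calS$ is $\bQ$-Cartier.

Suppose $\calS$ has index $r\ge2$ at a point $x\in X$. Let $(\widetilde\calX,\tilde x)\to(\calX,x)$ be the associated cyclic cover of degree $r$. It is \'etale over the smooth locus of $\calX$. The pair $(\calX,X+c\calS)$ is plt by inversion of adjunction, and so is its pullback. Hence the central fiber $(\widetilde X,c\widetilde S)$ is klt, and it is a crepant cyclic cover of $(X,cS)$ of degree $r$. The divisor $\widetilde S$ is Cartier and passes through $\tilde x$. Since $K_{\widetilde X}\sim-2\widetilde S$, the threefold $\widetilde X$ is Gorenstein canonical. By (V1) and (V2),
$$\hvol(\tilde x,\widetilde X,c\widetilde S)\ge2\cdot\tfrac{27}{64}\cdot3(2-c)^3=\tfrac{81}{32}(2-c)^3.$$

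Lemma \ref{volume} shows that $\widetilde X$ is smooth at $\tilde x$. Then $\widetilde\calX\to C$ is smooth at $\tilde x$, and so the fixed locus of the covering group is smooth over $C$. It therefore meets the nearby fibers. This is impossible, since the cover is \'etale there.

Thus $S$ is an ample Cartier divisor with $-K_X\sim2S$ and $S^3=3$, and $X$ is Gorenstein canonical. By Fujita's theory of del Pezzo varieties \cite{Fuj}, the system $|S|$ embeds $X$ in $\bP^4$ as a cubic (compare \cite{LX}).
\end{proof}

\begin{theorem}\label{Kmoduli}
Let $0<c\le\frac23$ and $t=\frac{12c}{10+c}$. Then $\mathfrak K(c)\cong[\bfP^{ss}(t)/\PGL(5,\bC)]$, and hence $\calK(c)\cong\calM(t)$. For $c>\frac23$ the stack $\mathfrak K(c)$ is empty.
\end{theorem}
\begin{proof}
On a smooth pair $(X,cS)$, the divisor $S$ has log discrepancy $1-c$ and expected vanishing order $(2-c)/4$. So it destabilizes the pair when $c>\frac23$. Assume from now on that $c\le\frac23$. Let $\bfP^K\subset\bfP$ be the open set where $(X,cS)$ is a K-semistable log Fano pair.

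We first show that $\bfP^K$ contains every pair with $X$ and $S$ at worst nodal. Such an $X$ is K-semistable by \cite{LX}, and such an $S$ by \cite{OSS}. By \cite[Prop. 2.11]{LZ}, the projective cone over $S$, with coefficient $\frac23$ on the section at infinity, is K-semistable. The pair $(X,\frac23S)$ degenerates to this cone, so it is K-semistable too. Log discrepancies and expected vanishing orders are affine functions of $c$, because $-K_X\sim2S$. Hence $(X,cS)$ is K-semistable for $0\le c\le\frac23$. In particular, $\bfP\setminus\bfP^K$ has codimension at least $2$.

By Proposition \ref{limits} and flatness, the boundary $\calS$ of a family $\pi:\calX\to B$ in $\mathfrak K(c)$ is Cartier. The rank $5$ bundle $\pi_*\calO(\calS)$ commutes with base change and embeds it as a family of cubic pairs. Thus $\mathfrak K(c)\cong[\bfP^K/\PGL(5,\bC)]$, and $\phi:\bfP^K\to\calK(c)$ is a good quotient.

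Let $\xi$, $\eta$ and $h$ be the hyperplane classes of $\bP^{34}$, of the dual $\bP^4$ and of $\bP^4$. The universal cubic has class $3h+\xi$. On it we have $-K_{\calX/\bfP}=2h-\xi$ and $\calS=h+\eta$. The CM class $-\pi_*(-K_{\calX/\bfP}-c\calS)^4$ is therefore
$$-\pi_*\Bigl(\bigl((2-c)h-\xi-c\eta\bigr)^4(3h+\xi)\Bigr)=(2-c)^3\bigl((10+c)\xi+12c\,\eta\bigr).$$
So a multiple of $\calO(1,t)$ on $\bfP^K$ is the pullback of an ample line bundle on $\calK(c)$.

By the codimension estimate, the sections of its powers on $\calK(c)$ are exactly the invariant sections $\Phi$ on $\bfP$. For such a $\Phi\neq0$ of positive degree, the set $\bfP^K\cap(\Phi\ne0)$ is affine, because $\phi$ is an affine morphism. Its complement in the smooth affine variety $(\Phi\ne0)$ has codimension at least $2$, and hence is empty. The first sets cover $\bfP^K$ and the second cover $\bfP^{ss}(t)$. We conclude that $\bfP^K=\bfP^{ss}(t)$.
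\end{proof}

\begin{thebibliography}{GMGS21}

\bibitem[All03]{All} D. Allcock, \emph{The moduli space of cubic threefolds}, J. Algebraic Geom. \textbf{12} (2003), 201--223.

\bibitem[Arn78]{Arn} V. I. Arnold, \emph{Critical points of functions on a manifold with boundary, the simple Lie groups $B_k$, $C_k$, $F_4$ and singularities of evolutes}, Russian Math. Surveys \textbf{33} (1978), no. 5, 99--116.

\bibitem[ADL23]{ADL23} K. Ascher, K. DeVleming and Y. Liu, \emph{K-stability and birational models of moduli of quartic K3 surfaces}, Invent. Math. \textbf{232} (2023).

\bibitem[ADL24]{ADL24} K. Ascher, K. DeVleming and Y. Liu, \emph{Wall crossing for K-moduli spaces of plane curves}, Proc. Lond. Math. Soc. \textbf{128} (2024).

\bibitem[Bri71]{Bri} E. Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 2, 279--284.

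\bibitem[BW79]{BW} J. W. Bruce and C. T. C. Wall, \emph{On the classification of cubic surfaces}, J. London Math. Soc. \textbf{19} (1979), 245--256.

\bibitem[Dim13]{Dim} A. Dimca, \emph{Syzygies of Jacobian ideals and defects of linear systems}, Bull. Math. Soc. Sci. Math. Roumanie \textbf{56} (2013); numbering as in arXiv:1210.1795.

\bibitem[DH98]{DH} I. Dolgachev and Y. Hu, \emph{Variation of geometric invariant theory quotients}, Publ. Math. IH\'ES \textbf{87} (1998).

\bibitem[Fuj90]{Fuj} T. Fujita, \emph{Classification theories of polarized varieties}, Cambridge University Press, 1990.

\bibitem[GMG18]{GM18} P. Gallardo and J. Martinez-Garcia, \emph{Variations of geometric invariant quotients for pairs, a computational approach}, Proc. Amer. Math. Soc. \textbf{146} (2018), 2395--2408.

\bibitem[GMG19]{GM19} P. Gallardo and J. Martinez-Garcia, \emph{Moduli of cubic surfaces and their anticanonical divisors}, Rev. Mat. Complut. \textbf{32} (2019).

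\bibitem[GMGS21]{GMS} P. Gallardo, J. Martinez-Garcia and C. Spotti, \emph{Applications of the moduli continuity method to log K-stable pairs}, J. Lond. Math. Soc. \textbf{103} (2021).

\bibitem[GAL11]{GL} V. Gonz\'alez-Aguilera and A. Liendo, \emph{Automorphisms of prime order of smooth cubic $n$-folds}, Arch. Math. \textbf{97} (2011), 25--37.

\bibitem[KM98]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Laz09]{Laz} R. Laza, \emph{Deformations of singularities and variation of GIT quotients}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2109--2161.

\bibitem[LO19]{LO19} R. Laza and K. O'Grady, \emph{Birational geometry of the moduli space of quartic K3 surfaces}, Compos. Math. \textbf{155} (2019).

\bibitem[LO21]{LO21} R. Laza and K. O'Grady, \emph{GIT versus Baily-Borel compactification for K3's which are double covers of $\bP^1\times\bP^1$}, Adv. Math. \textbf{383} (2021).

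\bibitem[LPZ18]{LPZ} R. Laza, G. Pearlstein and Z. Zhang, \emph{On the moduli space of pairs consisting of a cubic threefold and a hyperplane}, Adv. Math. \textbf{340} (2018), 684--722.

\bibitem[LL19]{LL} C. Li and Y. Liu, \emph{K\"ahler-Einstein metrics and volume minimization}, Adv. Math. \textbf{341} (2019).

\bibitem[Liu18]{Liu18} Y. Liu, \emph{The volume of singular K\"ahler-Einstein Fano varieties}, Compos. Math. \textbf{154} (2018).

\bibitem[Liu25]{Liu25} Y. Liu, \emph{Optimal bounds for local volumes of threefold singularities}, arXiv:2512.05429.

\bibitem[LX19]{LX} Y. Liu and C. Xu, \emph{K-stability of cubic threefolds}, Duke Math. J. \textbf{168} (2019).

\bibitem[LXZ22]{LXZ} Y. Liu, C. Xu and Z. Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022), 507--566.

\bibitem[LZ22]{LZ} Y. Liu and Z. Zhuang, \emph{On the sharpness of Tian's criterion for K-stability}, Nagoya Math. J. \textbf{245} (2022).

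\bibitem[Loo03]{Loo03} E. Looijenga, \emph{Compactifications defined by arrangements, II: Locally symmetric varieties of type IV}, Duke Math. J. \textbf{119} (2003), 527--588.

\bibitem[Loo09]{Loo09} E. Looijenga, \emph{The period map for cubic fourfolds}, Invent. Math. \textbf{177} (2009), 213--233.

\bibitem[MGPZ24]{MPZ} J. Martinez-Garcia, T. S. Papazachariou and J. Zhao, \emph{K-moduli of log del Pezzo pairs and variations of GIT}, arXiv:2406.20008.

\bibitem[OSS16]{OSS} Y. Odaka, C. Spotti and S. Sun, \emph{Compact moduli spaces of del Pezzo surfaces and K\"ahler-Einstein metrics}, J. Differential Geom. \textbf{102} (2016).

\bibitem[SZZ23]{SZZ} F. Si, Z. Zhang and C. Zhou, \emph{Two results regarding the variation of K-moduli}, arXiv:2303.10963.

\bibitem[Tha96]{Tha} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996), 691--723.

\bibitem[XZ21]{XZ} C. Xu and Z. Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021).

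\bibitem[YZ20]{YZ} C. Yu and Z. Zheng, \emph{Moduli spaces of symmetric cubic fourfolds and locally symmetric varieties}, Algebra Number Theory \textbf{14} (2020); numbering as in arXiv:1806.04873.

\end{thebibliography}

\end{document}
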